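\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Transitive and Self-dual Codes: a Short Proof]{A short proof that transitive and self-dual codes attain the Tsfasman-Vladut-Zink bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stichtenoth proved that transitive, self-orthogonal and self-dual codes over $\F_q$ reach the Tsfasman-Vladut-Zink bound when $q=\ell^2$. The hard part is the construction of an optimal Galois tower of function fields. We obtain such a tower from the splitting fields of the iterates of one additive polynomial. The splitting of places follows from a congruence, and the different from an explicit prime element. The proof works in every characteristic and needs only textbook facts on function fields. It uses no recursive tower, no lemma on composites of wild extensions, and no theory of modular curves.
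\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\ell$ is a power of a prime $p$, and $q=\ell^2$. A linear $[N,k,d]$-code over $\F_q$ has {\it information rate} $k/N$ and {\it relative minimum distance} $d/N$. By the {\it Tsfasman-Vladut-Zink bound} [T-V-Z], long codes can achieve any rate $R$ and relative distance $\delta$ satisfying
\begin{equation}\label{tvz}
R=1-\delta-\frac1{\ell-1},\qquad R\geq0,\quad \delta\geq0 .
\end{equation}
For $q\geq49$ this beats the Gilbert-Varshamov bound on an interval of values of $\delta$. Stichtenoth [S1] showed that nothing is lost if one imposes any one of the following conditions on the codes.

\begin{definition}
A linear code $C\subseteq\F_q^N$ is {\it transitive} if the coordinate permutations preserving $C$ act transitively on $\{1,\ldots,N\}$. It is {\it self-orthogonal} if $C\subseteq C^\perp$, and {\it self-dual} if $C=C^\perp$, for the standard bilinear form on $\F_q^N$.
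\end{definition}

We give a short proof of his results [S1, Theorems 1.5 and 1.6].

\begin{theorem}\label{trans}
For all $R,\delta$ as in \eqref{tvz} there are transitive $[N_j,k_j,d_j]$-codes over $\F_q$ with
$$
N_j\to\infty,\qquad \lim_{j\to\infty}k_j/N_j\geq R,\qquad \lim_{j\to\infty}d_j/N_j\geq\delta .
$$
\end{theorem}

\begin{theorem}\label{dual}
{\rm i)} If $R\leq1/2$, then Theorem \ref{trans} also holds with ``self-orthogonal'' in place of ``transitive''.

{\rm ii)} There are self-dual $[N_j,N_j/2,d_j]$-codes over $\F_q$ with $N_j\to\infty$ and $\lim_{j\to\infty}d_j/N_j\geq 1/2-1/(\ell-1)$.
\end{theorem}

Both theorems rest on a tower of function fields. We write $g(F)$ for the genus of $F$, $N(F)$ for its number of rational places, and $\Diff(F'/F)$ for the different of an extension. The zero of $x-\alpha$ and the pole of $x$ in $\F_q(x)$ are written $(x=\alpha)$ and $(x=\infty)$.

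\begin{theorem}\label{tower}
There are function fields
$$
E_0=\F_q(z)\subseteq\F_q(w)\subsetneq E_1\subsetneq E_2\subsetneq\ldots,\qquad w^{\ell-1}=z,
$$
with full constant field $\F_q$, such that the following holds for $n\geq1$.
\begin{enumerate}
\item[a)] $E_n/E_0$ is Galois of degree $(\ell-1)\ell^np^{t(n)}$, for some integer $t(n)\geq0$.
\item[b)] The place $(z=1)$ splits completely in $E_n$.
\item[c)] Let $A$ be the sum of the distinct zeros and $B$ the sum of the distinct poles of $w$ in $E_n$. Then $(w)=\ell^{n-1}A-\ell^nB$ and
$$
\Diff(E_n/\F_q(w))=2(\ell^{n-1}-1)A+2(\ell^n-1)B .
$$
\item[d)] $g(E_n)=[E_n:\F_q(w)]+1-\deg A-\deg B\leq[E_n:\F_q(w)]$.
\item[e)] As $n\to\infty$, we have $g(E_n)\to\infty$ and $N(E_n)/g(E_n)\to\ell-1$.
\end{enumerate}
\end{theorem}

This is [S1, Theorem 1.7], except that the ramification indices in c) are given there only up to unspecified powers of $p$.

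The proof in [S1] starts from the splitting and ramification behaviour of the recursive tower of Garcia and Stichtenoth [G-S1]. It then passes to the Galois closure, controlling the different by a lemma on composites of Artin-Schreier extensions [G-S2]. The textbook account [S2, Sections 7.4 and 8.4] and the extension to non-prime fields [B-B-G-S] follow this plan too. Zaytsev [Z] treats a Galois closure of the same tower by a case analysis of explicit generators, in odd characteristic. For later work on self-dual codes see [B-S], [M-Q].

Our fields are Galois by construction. We adjoin to $\F_q(z)$ all roots of the iterates of
$$
\varphi(X)=(X^\ell-X)+z^{-1}(X^\ell-X)^\ell
$$
and take the fixed field of one central automorphism. A single local computation, Proposition \ref{local}, replaces both the study of the recursive tower and the passage to its closure.

The ideas behind this come from Drinfeld modules, although none of their theory is used. The polynomial $\varphi$ defines a Drinfeld $\F_\ell[T]$-module of rank two which is supersingular at $z=1$, and we are adjoining its $T^n$-torsion. The use of supersingular points to get many rational places goes back to [I] and [T-V-Z]. Elkies [E] recognized towers of Garcia and Stichtenoth as Drinfeld modular, and Bassa and Beelen [B-B] studied their Galois closures from this point of view. Gekeler [Ge] built good Galois towers from the torsion of Drinfeld modules. Finding the valuations of successive division points, and from them the ramification, is also a known technique; see Asayama and Huang [A-H]. So we do not claim new curves. Our point is that these ideas yield a complete elementary proof, with no moduli spaces, uniformization or determination of Galois groups.

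Section 2 proves Theorem \ref{tower}. Sections 3 and 4 deduce Theorems \ref{trans} and \ref{dual}. There we follow the method of [S1], including its choice of differential, arranged so that one family of divisors serves for both theorems.

\section{An Optimal Galois Tower from One Polynomial}

Besides the Riemann-Roch theorem and the residue theorem, we use the following standard facts on function fields over finite fields; see [S2].
\begin{enumerate}
\item[(F1)] In a Galois extension, the inertia group $I$ of $Q|P$ has order $e(Q|P)$. If $t$ is a prime element at $Q$, then Hilbert's formula gives the different exponent as
$$
d(Q|P)=\sum_{1\neq\tau\in I}v_Q(\tau t-t).
$$
If $I=1$ and $P$ has residue field $\F_q$, the decomposition group is generated by the Frobenius automorphism, which acts as the $q$-th power on the residue field of $Q$.
\item[(F2)] For places $Q|P'|P$ in separable extensions,
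$$
d(Q|P)=d(Q|P')+e(Q|P')\,d(P'|P).
$$
\item[(F3)] If $E/\F_q(w)$ is finite and separable, and $(w)_\infty$ is the pole divisor of $w$ in $E$, then $(dw)=\Diff(E/\F_q(w))-2(w)_\infty$.
\item[(F4)] (Drinfeld-Vladut bound.) For function fields $F/\F_q$ with $g(F)\to\infty$, one has $\limsup N(F)/g(F)\leq\ell-1$.
\end{enumerate}
Fact (F4) serves only for the upper bound in Theorem \ref{tower} e), and is not needed for the codes.

Let $x$ be transcendental over $\F_q$. Choose $\gamma\in\F_q^\times$ with trace $\gamma^\ell+\gamma=0$, and put
$$
w=\gamma(x^\ell-x),\qquad z=w^{\ell-1}=-(x^\ell-x)^{\ell-1},\qquad E_0=\F_q(z).
$$
The polynomial $\varphi\in E_0[X]$ of Section 1 then factors as
\begin{equation}\label{phi}
\varphi(X)=(X^\ell-X)\left(1-\Bigl(\frac{X^\ell-X}{x^\ell-x}\Bigr)^{\ell-1}\right).
\end{equation}
It is $\F_\ell$-linear, with leading term $z^{-1}X^q$ and linear term $-X$. Its $n$-th iterate $\varphi^n$ has derivative $\pm1$, so the roots of $\varphi^n$ in a fixed algebraic closure of $\F_q(x)$ form an $\F_\ell$-space $V_n$ of dimension $2n$. The fields
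$$
L_n=E_0(V_n)\qquad(n\geq1)
$$
are Galois over $E_0$, and all their automorphisms over $E_0$ commute with $\varphi$. By \eqref{phi} we have $V_1=\F_\ell+\F_\ell x$ and $L_1=\F_q(x)$.

\begin{lemma}\label{good}
{\rm i)} The degree $[L_n:L_1]$ is a power of $p$.

{\rm ii)} A place $Q$ of $L_n$ at which $z$ is a unit is unramified over $E_0$.

{\rm iii)} All places $Q$ of $L_n$ above $(z=1)$ have the same Frobenius automorphism $\sigma$, and
\begin{equation}\label{sigma}
\sigma y=y+\varphi(y)\quad\text{for all }y\in V_n .
\end{equation}
\end{lemma}

\begin{proof}
i) Let $\tau\in\Gal(L_{i+1}/L_i)$ and $y\in V_{i+1}$, where $i\geq1$. Since $\tau$ fixes $\varphi(y)$, the element $\tau y-y$ lies in $V_1$ and so is fixed by $\tau$. Hence $\tau^py=y$, and $\tau^p=1$.

ii) The polynomial $\varphi^n$ is integral at $Q$, its leading coefficient is a unit, and its derivative is $\pm1$. So its roots are integral and pairwise incongruent modulo $Q$. The inertia group must therefore fix each of them.

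iii) Here $\varphi(X)\equiv X^q-X$ modulo $Q$. Both sides of \eqref{sigma} are thus elements of $V_n$ congruent to $y^q$, so they are equal.
\end{proof}

We now define
$$
E_n=\text{the fixed field of $\sigma$ in $L_n$}.
$$
By \eqref{sigma}, $\sigma$ is central in $\Gal(L_n/E_0)$, so $E_n/E_0$ is Galois. Moreover $E_n$ is the decomposition field of every place above $(z=1)$. Hence $(z=1)$ splits completely in $E_n$, and the constant field of $E_n$ is $\F_q$. Formula \eqref{sigma} does not depend on $n$ and gives the identity on $V_1$, so
$$
\F_q(x)=E_1\subseteq E_2\subseteq\ldots .
$$
It remains to study the zeros and poles of $z$.

\begin{proposition}\label{local}
Let $\alpha\in\F_\ell\cup\{\infty\}$. In the extension $E_n/\F_q(x)$, every place above $(x=\alpha)$ has ramification index $\ell^{n-1}$ and different exponent $2(\ell^{n-1}-1)$.
\end{proposition}

\begin{proof}
{\it Step 1: We may assume $\alpha=\infty$.} For $\alpha\in\F_\ell$ put $x'=1/(x-\alpha)$. The polynomial $x'\varphi(X/x')$ has degree $q$, linear term $-X$ and set of roots $x'V_1=\F_\ell+\F_\ell x'$. So it is the polynomial \eqref{phi} formed with $x'$ instead of $x$. Replacing $x$ by $x'$ therefore multiplies $V_n$ by $x'$, and changes neither the field $L_n=\F_q(x)(V_n)$ nor the automorphism \eqref{sigma}.

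\smallskip
{\it Step 2: A basis of $V_n$.} Let $Q$ be a pole of $x$ in $L_n$, with ramification index $e$ over $\F_q(x)$. Put $v=v_Q/e$, so that $v(x)=-1$. Call $y\in V_n$ {\it small} if $v(y)>-1$. For small $y$ the second factor in \eqref{phi} is a unit, whence $v(\varphi(y))=v(y^\ell-y)$. This has three consequences.
\begin{enumerate}
\item[(a)] If $y\in V_n$ and $v(y)>0$, then $y=0$. Indeed, all $\varphi^i(y)$ then have the same valuation, and $\varphi^n(y)=0$.
\item[(b)] If $y$ is small and $v(\varphi(y))\geq0$, then $v(y)\geq0$. By (a), $y$ is then zero or a unit.
\item[(c)] If $y$ is small and $v(\varphi(y))<0$, then $v(y)=v(\varphi(y))/\ell$.
\end{enumerate}
Suppose that $0\neq c\in V_i$, with $i<n$ and $v(c)\geq-1$. The $q$ solutions of $\varphi(y)=c$ lie in $V_{i+1}$, and their product $\pm zc$ has valuation at least $-(q-\ell)-1>-q$. So one of them is small. Starting from $u_1=1$ and $y_1=x$, we can thus choose small $u_i,y_i\in V_i$ with
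$$
\varphi(u_i)=u_{i-1},\qquad\varphi(y_i)=y_{i-1}\qquad(2\leq i\leq n).
$$
The $2n$ elements $u_i,y_i$ form a basis of $V_n$, because the isomorphism $\varphi^{i-1}:V_i/V_{i-1}\to V_1$ takes $u_i,y_i$ to $1,x$. By (b) and (c),
$$
v(u_i)=0,\qquad v(y_i)=-1/\ell^{i-1}.
$$

{\it Step 3: The inertia group.} Let $I$ be the inertia group of $Q$ over $\F_q(x)$, and let $\tau\in I$. Then $v(\tau u_i-u_i)>0$, so $\tau u_i=u_i$ by (a). Hence $\tau$ is determined by the differences $h_i=\tau y_i-y_i$. They satisfy
$$
h_1=0,\qquad\varphi(h_i)=h_{i-1}\qquad(2\leq i\leq n),
$$
and they are small, since $\tau$ preserves $v$. The small elements of $V_1$ are those of $\F_\ell$, so for given $h_{i-1}$ there are at most $\ell$ possibilities for $h_i$. Thus $e=|I|\leq\ell^{n-1}$. But $v_Q(y_n)=-e/\ell^{n-1}$ is an integer. It follows that $e=\ell^{n-1}$ and that $t=1/y_n$ is a prime element at $Q$.

By (b) and induction, each $h_i$ is zero or a unit. If $\tau\neq1$ then $h_n\neq0$, and so
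$$
v_Q(\tau t-t)=v_Q(-h_n\cdot t\cdot\tau t)=2 .
$$
By (F1), the different exponent of $Q$ over $\F_q(x)$ is $2(e-1)$.

\smallskip
{\it Step 4: From $L_n$ to $E_n$.} By \eqref{sigma}, a power of $\sigma$ acts on $V_n$ as $f(\varphi)$, with $f\in\F_\ell[T]$ of degree less than $n$. If this power lies in $I$, it fixes $u_n$. Since $u_n,\varphi(u_n),\ldots,\varphi^{n-1}(u_n)$ are linearly independent, this forces $f=1$. So $Q$ is unramified over $E_n$. By (F2), its restriction to $E_n$ has the same ramification index and different exponent over $\F_q(x)$ as $Q$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
We have already shown that $E_n/E_0$ is Galois, that the constant field is $\F_q$, and that b) holds.

The extension $\F_q(x)/\F_q(w)$ is Galois, with automorphisms $x\mapsto x+\alpha$ for $\alpha\in\F_\ell$. The zeros of $w$ are the places $(x=\alpha)$, $\alpha\in\F_\ell$. Only $(x=\infty)$ ramifies, with index $\ell$ and, by (F1) with $t=1/x$, different exponent $2(\ell-1)$. Now Lemma \ref{good} ii), Proposition \ref{local} and (F2) give c); at a pole of $w$ the different exponent is
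$$
2(\ell^{n-1}-1)+\ell^{n-1}\cdot2(\ell-1)=2(\ell^n-1).
$$
As the ramification indices grow, the inclusions $E_n\subseteq E_{n+1}$ are strict.

The degree $M=[E_n:\F_q(w)]$ is a power of $p$ by Lemma \ref{good} i), and $M=\ell^{n-1}\deg A=\ell^n\deg B$ by c). This proves a). By (F3),
\begin{equation}\label{dw}
(dw)=2(\ell^{n-1}-1)A-2B ,
\end{equation}
and taking degrees gives d). Finally $g(E_n)=1+M(1-\ell^{1-n}-\ell^{-n})\to\infty$, and $N(E_n)\geq(\ell-1)M\geq(\ell-1)g(E_n)$ by b) and d). Together with (F4) this proves e).
\end{proof}

\section{Good Transitive Codes}

Fix $n\geq1$, and put $N=[E_n:E_0]$, $g=g(E_n)$, $a=\deg A$ and $b=\deg B$. By Theorem \ref{tower}, $N$ is even and
\begin{equation}\label{genus}
g-1=\frac N{\ell-1}-a-b .
\end{equation}
Let $D=P_1+\ldots+P_N$ be the zero divisor of $z-1$ in $E_n$; the $P_i$ are distinct rational places. We have $(1-z)=D-(\ell-1)\ell^nB$. So, by \eqref{dw}, the differential $\eta=dw/(1-z)$ has divisor
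\begin{equation}\label{eta}
(\eta)=2H-D,\qquad H=(\ell^{n-1}-1)A+\Bigl(\frac{(\ell-1)\ell^n}2-1\Bigr)B .
\end{equation}
In particular $\deg H=g-1+N/2$. For $r\in\Z$ we put $G_r=H+rB$ and
$$
C_r=\{(f(P_1),\ldots,f(P_N)) : f\in\sL(G_r)\}\subseteq\F_q^N ,
$$
where $\sL(G_r)$ is the Riemann-Roch space of $G_r$.

\begin{proposition}\label{codes}
{\rm i)} Every code $C_r$ is transitive, and its non-zero words have weight at least $N-\deg G_r$.

{\rm ii)} Let $R,\delta$ satisfy \eqref{tvz}, and let $r$ be the least integer such that $N/2+rb\geq\max(RN,1)$. Then $C_r$ is a non-zero code of dimension $k\geq RN$ and minimum distance $d>\delta N$. If $R\leq1/2$, then $r\leq0$.
\end{proposition}

\begin{proof}
i) The group $\Gal(E_n/E_0)$ permutes the $P_i$ transitively. It fixes $A$ and $B$, which are the sums of the zeros and of the poles of $z$, and so it preserves $\sL(G_r)$. As $f(\tau P_i)=(\tau^{-1}f)(P_i)$ for $\tau$ in this group, $C_r$ is transitive. The weight bound holds because a non-zero $f\in\sL(G_r)$ vanishes at no more than $\deg G_r$ of the $P_i$.

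ii) The minimality of $r$ gives $N/2+rb<RN+1+b$. By \eqref{genus} and \eqref{tvz},
$$
\deg G_r=g-1+\frac N2+rb<\frac N{\ell-1}+RN+1-a\leq(1-\delta)N .
$$
Hence evaluation is injective on $\sL(G_r)$, and the Riemann-Roch theorem yields $k\geq\deg G_r+1-g=N/2+rb\geq\max(RN,1)$. Part i) gives $d>\delta N$. If $R\leq1/2$, then $N/2\geq\max(RN,1)$, so $r\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Take the code of Proposition \ref{codes} ii) for each $n$. The lengths $N\geq\ell^n$ tend to infinity, and we pass to a subsequence along which $k/N$ and $d/N$ converge.
\end{proof}

\section{Good Self-Dual and Self-Orthogonal Codes}

We keep the notation of Section 3. From $z=w^{\ell-1}$ we get $dz/z=-dw/w$, and therefore
$$
\eta=\frac wz\cdot\frac{dz}{z-1}.
$$
Since $z-1$ is a prime element at $P_i$, the residue of $\eta$ there is $w(P_i)$. This element lies in $\F_\ell^\times$, because $w(P_i)^{\ell-1}=1$. It therefore has a square root $s_i$ in the quadratic extension $\F_q$. The code
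$$
\tilde C_r=\{(s_1c_1,\ldots,s_Nc_N) : (c_1,\ldots,c_N)\in C_r\}
$$
has the same parameters as $C_r$.

\begin{proposition}\label{self}
The code $\tilde C_0$ is self-dual, and $\tilde C_r$ is self-orthogonal for all $r\leq0$.
\end{proposition}

\begin{proof}
Let $f,h\in\sL(H)$ be non-zero. Then $(fh\eta)\geq-D$ by \eqref{eta}, and the residue theorem gives
$$
\sum_{i=1}^Ns_i^2f(P_i)h(P_i)=0 .
$$
So $\tilde C_0$ is self-orthogonal, and so are its subcodes $\tilde C_r$, $r\leq0$. Since $H-D=(\eta)-H$, the Riemann-Roch theorem shows that
$$
\dim\tilde C_0=\dim\sL(H)-\dim\sL(H-D)=\deg H+1-g=N/2 .
$$
Hence $\tilde C_0$ is self-dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
For i), take $\tilde C_r$ with $r\leq0$ as in Proposition \ref{codes} ii). For ii), take $\tilde C_0$. By Proposition \ref{codes} i) and \eqref{genus}, its minimum distance is at least
$$
N-\deg H=\frac N2-(g-1)>\frac N2-\frac N{\ell-1}.
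$$
In both cases let $n\to\infty$ along a subsequence for which the limits exist.
\end{proof}

\begin{remark}
Proposition \ref{self} shows that $C_0^\perp$ is obtained from $C_0$ by multiplying the $i$-th coordinate by $s_i^2$. So the codes $C_0$ are both transitive and iso-dual, and the codes $C_r$ with $r\leq0$ are both transitive and iso-orthogonal, in the sense of [S1, Definition 4.2].
\end{remark}

\section{Conclusion}

For every square $q$, Theorems 1.5, 1.6 and 1.7 of [S1] follow from two properties of the polynomial $\varphi$:
\begin{enumerate}
\item[-] At $z=1$ it reduces to $X^q-X$. This makes the Frobenius automorphism central and supplies the rational places.
\item[-] At a pole of $x$ it acts on valuations of small elements as $X^\ell-X$ does. This supplies a prime element, and with it the different and the genus.
\end{enumerate}

\begin{thebibliography}{B-B-G-S}

\bibitem[A-H]{AH} T. Asayama and M. Huang, {\it Ramification of Tate modules for rank $2$ Drinfeld modules}, arXiv:2204.13275.

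\bibitem[B-B]{BB} A. Bassa and P. Beelen, {\it The Galois closure of Drinfeld modular towers}, J. Number Theory {\bf 131} (2011), 561--577.

\bibitem[B-B-G-S]{BBGS} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, {\it Galois towers over non-prime finite fields}, arXiv:1311.1779.

\bibitem[B-S]{BS} A. Bassa and H. Stichtenoth, {\it Self-dual codes better than the Gilbert-Varshamov bound}, arXiv:1709.07221.

\bibitem[E]{E} N. D. Elkies, {\it Explicit towers of Drinfeld modular curves}, arXiv:math/0005140.

\bibitem[G-S1]{GS1} A. Garcia and H. Stichtenoth, {\it On the asymptotic behaviour of some towers of function fields over finite fields}, J. Number Theory {\bf 61} (1996), 248--273.

\bibitem[G-S2]{GS2} A. Garcia and H. Stichtenoth, {\it Some Artin-Schreier towers are easy}, Moscow Math. J. {\bf 5} (2005), 767--774.

\bibitem[Ge]{Ge} E.-U. Gekeler, {\it Towers of ${\rm GL}(r)$-type of modular curves}, J. Reine Angew. Math. {\bf 754} (2019), 87--141.

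\bibitem[I]{I} Y. Ihara, {\it Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1981), 721--724.

\bibitem[M-Q]{MQ} A. Marques and L. Quoos, {\it Sequences of LCD AG codes and LCP of AG codes attaining the Tsfasman-Vladut-Zink bound}, arXiv:2505.23937.

\bibitem[S1]{S1} H. Stichtenoth, {\it Transitive and self-dual codes attaining the Tsfasman-Vladut-Zink bound}, IEEE Trans. Inform. Theory {\bf 52} (2006), 2218--2224. Statement numbers refer to arXiv:math/0506264.

\bibitem[S2]{S2} H. Stichtenoth, {\it Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem[T-V-Z]{TVZ} M. A. Tsfasman, S. G. Vladut and T. Zink, {\it Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound}, Math. Nachr. {\bf 109} (1982), 21--28.

\bibitem[Z]{Z} A. Zaytsev, {\it The Galois closure of the Garcia-Stichtenoth tower}, arXiv:math/0504431.

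\end{thebibliography}

\end{document}
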